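\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks,breaklinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wass}{\mathrm{Wass}_\infty}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sw}{\mathrm{Sw}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Min-max matching by Gaussian comparison]{The constant in min-max optimal matching by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Otto, Palmieri and Wachtel expressed the leading-order constant of planar min-max matching through the maximal action of a graph in a Brownian potential. Their proof invokes a separate theorem on a random isoperimetric problem, which rests on a large-scale regularity theory. We give a short proof that needs neither. Its main step is a Sudakov--Fernique comparison valid for arbitrary parametrized curves, so that no optimal curve has to be shown to be regular.
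\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}
We consider two random variational problems. For the first, let $N=L^2$ be an integer, let $\lambda$ be Lebesgue measure on $Q:=[0,L]^2$, and let $\mu:=\sum_{i=1}^N\delta_{X_i}$, where the $X_i$ are independent and uniform in $Q$. The min-max matching cost is
\begin{align*}
\Wass(\mu,\lambda):=\inf\big\{\sup_{(x,y)\in\mathrm{spt}\,\pi}|x-y|~\big|~\mbox{$\pi$ has marginals $\mu$ and $\lambda$}\big\}.
\end{align*}

\medskip

The second concerns graphs. For an interval $J$ and an integer $M$, let $H_M(J)$ be the space of continuous functions on $J$ that vanish at its endpoints and are affine on each of $M$ equal subintervals. With $\xi$ a planar white noise, set
\begin{align*}
W(h):=\int_Jdx\int_0^{h(x)}dy~\xi,\qquad D(h):=\frac12\int_J\dot h^2,
\end{align*}
and define the maximal action per unit length
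\begin{align*}
A_M:=\frac1M\max_{h\in H_M([0,M])}(W-D)(h).
\end{align*}

\medskip

Both quantities diverge logarithmically. Leighton and Shor \cite{LS} showed that $\Wass(\mu,\lambda)$ is of order $\ln^{3/4}L$, and by Otto, Palmieri and Wagner \cite{OPW,OP} the limit
\begin{align}\label{a}
a:=\lim_{M\uparrow\infty}\frac{\E A_M}{\ln M}\in(0,\infty)
\end{align}
exists. We give a new proof of the following result.

\begin{theorem}[{Cheng--Otto--Palmieri--Wachtel \cite[Theorem 1]{COPW}}]\label{T:main}
\begin{align*}
\lim_{L\uparrow\infty}\frac{\E\Wass(\mu,\lambda)}{\ln^{3/4}L}=c_*:=\big(\frac43a\big)^{3/4}.
\end{align*}
\end{theorem}

The proof in \cite{COPW} reduces the statement to an isoperimetric problem with a white-noise volume term, whose asymptotics are quoted from \cite{COP}. The argument below replaces both parts. Subsections \ref{SS:kmt} and \ref{SS:dual} carry out the reduction, and Subsections \ref{SS:upper} and \ref{SS:lower} solve the Gaussian problem.

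No statement of \cite{COPW} or \cite{COP} is used. About $A_M$ we need only the limit \eqref{a} that defines the constant, and only along powers of two, where it is contained in \cite[Theorem 1]{OP}. The other probabilistic inputs are classical and are stated in the appendix.

\subsection{Heuristic derivation}
The constant can be guessed in three steps. This subsection is not used in the proofs.

\medskip

\emph{(i) From transport to curves.} For a bounded function $f$ on $Q$ with vanishing integral, let
\begin{align*}
\|f\|_*:=\sup\big\{\int_Qf\phi~\big|~\mbox{$\phi$ Lipschitz},~\int_Q|\nabla\phi|\le1\big\}.
\end{align*}
If a density $\rho$ is uniformly close to $1$, then $\Wass(\rho\lambda,\lambda)$ is close to $\|\rho-1\|_*$. After local averaging, $\mu-\lambda$ is close to white noise. By the coarea formula, we must therefore find the largest amount of noise per unit length that a curve can enclose.

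\medskip

\emph{(ii) One change of scale.} Parametrize a curve of unit length by arc length. Let $\gamma_k$ be its polygonal interpolation at $M^k$ equally spaced times, and put $E_k:=\int|\dot\gamma_k|^2\le1$. The displacement $u:=\gamma_k-\gamma_{k-1}$ satisfies $\int|\dot u|^2=E_k-E_{k-1}$. To first order, the area that it sweeps is the area under the graph of the \emph{scalar} function
\begin{align*}
g:=\dot\gamma_{k-1}\wedge u
\end{align*}
of the parameter. This suggests comparing the gain in enclosed noise with $W(g)$. By scaling, the best such gain is about
\begin{align*}
\big(\tfrac43\E A_M\big)^{3/4}\big(2E_{k-1}(E_k-E_{k-1})\big)^{1/4}.
\end{align*}
The curve itself need not be a graph over anything for this comparison.

\medskip

\emph{(iii) Summation over scales.} There are $K\approx\ln L/\ln M$ steps, and
\begin{align*}
2E_{k-1}(E_k-E_{k-1})\le E_k^2-E_{k-1}^2.
\end{align*}
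By H\"older's inequality the total gain is at most $(\frac43K\,\E A_M)^{3/4}\approx c_*\ln^{3/4}L$. There is almost equality for $E_k=(k/K)^{1/2}$, when step $k$ raises the energy by a fraction close to $1/(2k)$. This is the recipe for the lower bound.

\subsection{Extension to bipartite matching}
The proof also covers two samples. If $\mu'$ is an independent copy of $\mu$, then $\Wass(\mu,\mu')$ is the smallest possible length of the longest edge in a perfect matching between the two point clouds.

\begin{theorem}[\cite{COPW}]\label{T:bip}
\begin{align*}
\lim_{L\uparrow\infty}\frac{\E\Wass(\mu,\mu')}{\ln^{3/4}L}=\sqrt2\,c_*.
\end{align*}
\end{theorem}

\section{Motivation and context}

For Wasserstein distances of finite exponent, planar matching has the order $\ln^{1/2}L$ found by Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The constant was obtained for the quadratic cost in \cite{AST}, and recently for all finite exponents on the torus in \cite{AGGT}.

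For the min-max cost, Leighton and Shor \cite{LS} obtained the exponent $3/4$ by approximating boundaries of sets by finer and finer polygons. Talagrand \cite{T2}, \cite[Section 4.7]{T} recast their upper bound as a chaining estimate on an ellipsoid of parametrized curves, in which the area between two curves is controlled by the distance between their parametrizations. We adopt his point of view. What we add is to keep the first-order part of that area exactly, and to feed it into a comparison inequality that loses no constant.

\medskip

The closest works are \cite{COPW} and \cite{COP}. From \cite{COPW} we take the averaging of $\mu$ on a scale between $\ln^{1/2}L$ and $\ln^{3/4}L$, and the idea of applying the one-dimensional Koml\'os--Major--Tusn\'ady coupling along an enumeration of the cells. Lemma \ref{L:dual}\,(i) is a variant of their upper bound on the transport cost. Their reduction uses the $C^{1,1}$ regularity of almost minimizers of the perimeter three times: for the lower bound on the cost, for the passage from unions of cells to general sets, and for a change of cutoff. Here the first is done by mollifying a test function and the second by a summation by parts. The third is not needed in that form.

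\medskip

The idea that each change of scale contributes one copy of the action $A_M$ per edge is due to Cheng, Otto and Palmieri \cite{COP}; see also \cite[Section 2]{OP}. They justify it by proving, along the lines of Ried and Wagner \cite{RW}, that the optimal curve is locally a graph of small slope. Our Lemma \ref{L:step} holds for all curves at once and makes this theory unnecessary. Lower bounds by repeated refinement of a polygon appear in \cite{LS,DW,COP}, and the use of winding numbers in this context comes from Ding and Wirth \cite{DW}.

The method of \cite{COP} gives more than ours for the Gaussian problem, namely a rate of convergence that is a power of $\ln L$, and superconcentration. Theorem \ref{T:main} needs neither.

\section{Proof}

Throughout, $L$ is large, $C$ is a universal constant that may change from line to line, and $\lesssim$ means $\le C\times$. Terms $o(1)$ are deterministic and refer to $L\uparrow\infty$. We write $w_\gamma$ for the winding number of a closed curve $\gamma$.

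We use two properties of $W$. First,
\begin{align}\label{incr}
\Var\big(W(h)-W(h')\big)=\int|h-h'|.
\end{align}
Second, for every $\tau>0$,
\begin{align}\label{scaling}
\E\max_{h\in H_M(J)}(W-\tau D)(h)=\tau^{-1/3}|J|\,\E A_M.
\end{align}
Indeed, stretching the two axes by $|J|/M$ and $\tau^{-2/3}|J|/M$ multiplies both $W$ (in law) and $\tau D$ by $\tau^{-1/3}|J|/M$.

\subsection{Coarse-graining and Gaussian approximation}\label{SS:kmt}
Divide $Q$ into $m$ square cells of side
\begin{align*}
l:=L/\lceil L\ln^{-2/3}L\rceil.
\end{align*}
Number them $Q_1,\ldots,Q_m$ row by row, in alternating directions, so that consecutive cells share a side. Let $\rho:=\mu(Q_i)/l^2$ on $Q_i$. Moving mass only within cells, we see that
\begin{align}\label{coarse}
\Wass(\mu,\rho\lambda)\le\sqrt2\,l=o(\ln^{3/4}L).
\end{align}
Let $\Pi$ be the orthogonal projection of $L^2(\R^2)$ onto the functions that vanish outside $Q$, are constant on each cell, and have integral zero. The Gaussian counterpart of $\rho-1$ is $\zeta:=\Pi\xi$, which equals $l^{-2}\xi(Q_i)-L^{-2}\xi(Q)$ on $Q_i$. It satisfies
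\begin{align}\label{var}
\int\zeta\psi=\xi(\Pi\psi),\qquad\mbox{hence}\qquad\Var\int\zeta\psi\le\int_Q\psi^2.
\end{align}

\begin{lemma}\label{L:kmt}
One can couple $\rho$ and $\zeta$ so that, with probability $1-O(1/L)$,
\begin{align*}
\|\rho-1-\zeta\|_*\lesssim\ln^{1/3}L\quad\mbox{and}\quad\|\zeta\|_\infty+\|\rho-1\|_\infty\lesssim\ln^{-1/6}L.
\end{align*}
\end{lemma}

{\sc Proof.} The $\mu(Q_i)$ are jointly distributed as the numbers of $N$ uniform points of $[0,1]$ in the intervals $(\frac{i-1}m,\frac im]$. The $\int_{Q_i}\zeta$ are jointly distributed as the increments of $\sqrt N$ times a Brownian bridge over these intervals. Put
\begin{align*}
f:=\rho-1-\zeta,\qquad F_i:=\int_{Q_1\cup\ldots\cup Q_i}f.
\end{align*}
Theorem \ref{T:kmt} gives a coupling with $\max_i|F_i|\lesssim\ln L$ outside an event of probability $1/N$. Note that $F_0=F_m=0$.

If $\phi_i$ is the average of $\phi$ on $Q_i$, then $|\phi_i-\phi_{i+1}|\le l^{-1}\int_{Q_i\cup Q_{i+1}}|\nabla\phi|$. Therefore
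\begin{align*}
\int_Qf\phi=\sum_{i=1}^{m-1}F_i(\phi_i-\phi_{i+1})\lesssim\frac{\ln L}l\int_Q|\nabla\phi|,
\end{align*}
which is the first claim. For the second, we have $\|f\|_\infty\lesssim l^{-2}\ln L$. Moreover, $\zeta$ takes $m\le L^2$ values, each Gaussian with variance at most $l^{-2}$. Thus $\|\zeta\|_\infty\lesssim l^{-1}\ln^{1/2}L$ with probability at least $1-1/L$. \qed

\subsection{The dual problem}\label{SS:dual}
For $s>0$ let $\eta_s$ be the uniform probability density on the disc $B_s(0)$.

\begin{lemma}\label{L:dual}
Let $\rho,\sigma$ be densities on $Q$ of equal mass, both with values in $[1-\varepsilon,1+\varepsilon]$, where $\varepsilon<1/3$. Put $R:=\Wass(\rho\lambda,\sigma\lambda)$.
\begin{enumerate}
\item[(i)] We have $R\le(1-3\varepsilon)^{-1}\|\rho-\sigma\|_*$.
\item[(ii)] For every closed polygon $\gamma$, the function $\phi:=\eta_s*w_\gamma$ is Lipschitz, satisfies $\int|\nabla\phi|\le\Len(\gamma)$, and
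\begin{align*}
\int_Q(\rho-\sigma)\phi\le(1+\varepsilon)R\,(1+R/s)^2\,\Len(\gamma).
\end{align*}
\end{enumerate}
\end{lemma}

{\sc Proof.} (i) Let $r$ be larger than the claimed bound. For a nonempty closed $\Sigma\subset Q$, let $S:=\{x\in Q\mid0<\mathrm{dist}(x,\Sigma)\le r\}$ and $\phi:=(1-\mathrm{dist}(\cdot,\Sigma)/r)_+$. Since $\int_Q|\nabla\phi|\le|S|/r$,
\begin{align*}
\int_\Sigma(\rho-\sigma)&=\int_Q(\rho-\sigma)\phi-\int_S(\rho-\sigma)\phi\\
&\le\big(r^{-1}\|\rho-\sigma\|_*+2\varepsilon\big)|S|\le(1-\varepsilon)|S|\le\int_S\sigma.
\end{align*}
By Strassen's Theorem \ref{T:strassen}, $R\le r$.

(ii) Let $\nu$ be the arc-length measure of $\gamma$, counted with multiplicity. The distributional gradient of $w_\gamma$ is the tangent measure of $\gamma$ turned by a right angle. Hence $|\nabla\phi(z)|\le\nu(B_s(z))/(\pi s^2)$ almost everywhere, which gives the first two claims. It also gives
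\begin{align*}
\phi(x)-\phi(y)\le R\,\frac{\nu(B_{s+R}(y))}{\pi s^2}\qquad\mbox{for }|x-y|\le R.
\end{align*}
Integrate this against an optimal coupling, and use $\sigma\le1+\varepsilon$ together with $\int\nu(B_{s+R}(y))\,dy=\pi(s+R)^2\Len(\gamma)$. \qed

\subsection{The upper bound: Gaussian comparison}\label{SS:upper}

\begin{proposition}\label{P:upper}
With probability $1-O(1/L)$, we have $\|\zeta\|_*\le(c_*+o(1))\ln^{3/4}L$.
\end{proposition}

For a closed Lipschitz curve $\gamma$, let
\begin{align*}
\Sigma(\gamma):=\{w_\gamma\mbox{ is odd}\},\qquad X(\gamma):=\int_{\Sigma(\gamma)}\zeta.
\end{align*}
Taking the parity ensures that we integrate over a set even when $\gamma$ intersects itself.

Let $\gamma,\gamma'$ be two such curves with the same parameter interval. Their winding numbers agree outside the image of the homotopy $(1-\theta)\gamma+\theta\gamma'$. By the area formula,
\begin{align}\label{sweep}
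|\{w_\gamma\neq w_{\gamma'}\}|\le\Sw(\gamma,\gamma'):=\int_0^1\!d\theta\int\!dt\,\big|(\gamma'-\gamma)\wedge\big((1-\theta)\dot\gamma+\theta\dot\gamma'\big)\big|.
\end{align}
In view of \eqref{var}, it follows that
\begin{align}\label{sweep2}
\Var\big(X(\gamma)-X(\gamma')\big)\le\Sw(\gamma,\gamma'),\qquad|X(\gamma)-X(\gamma')|\le\|\zeta\|_\infty\Sw(\gamma,\gamma').
\end{align}

\medskip

For an integer $1\le P\le L^2$, a \emph{$P$-loop} is a closed Lipschitz curve $\gamma:[0,4]\to Q$ that has speed at most $P$ on $[0,1]$ and is affine, with speed at most $2P$, on each of $[1,2]$, $[2,3]$, $[3,4]$. The last three pieces serve only to close up an arc along $\partial Q$.

\begin{lemma}\label{L:loops}
Suppose that $\|\zeta\|_\infty\le1$, that $\Lambda\ge\ln^{1/2}L$, and that $|X(\gamma)|\le\Lambda P$ for all $P$ and all $P$-loops $\gamma$. Then $\|\zeta\|_*\le(1+\ln^{-1/2}L)\Lambda$.
\end{lemma}

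{\sc Proof.} By density in $W^{1,1}(Q)$, it suffices to test with continuous $\phi$ that are affine on the triangles of a finite triangulation. Let $y$ not be the value of $\phi$ at a vertex. Then $\{\phi=y\}$ is a finite disjoint union of simple closed polygons, and of simple arcs that meet $\partial Q$ exactly at their endpoints.

Consider one component, of length $\ell$. If it is an arc, close it the shorter way along $\partial Q$. This adds at most three segments, of total length at most $2\ell$. Let $\Sigma$ be the interior of the resulting Jordan curve. We claim that
\begin{align}\label{comp}
\Big|\int_\Sigma\zeta\Big|\le(1+\ln^{-1/2}L)\Lambda\ell.
\end{align}
If $\ell\le\ln^{1/2}L$, this follows from the isoperimetric bound $|\Sigma|\le\ell^2$. If $\ell\ge L^2$, it follows from $|\Sigma|\le L^2$. In the remaining case, $\Sigma=\Sigma(\gamma)$ for a $\lceil\ell\rceil$-loop $\gamma$, and the hypothesis applies.

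Comparing jumps, we see that the indicator function of $\{\phi>y\}$ is a constant plus a signed sum of the indicator functions of these sets $\Sigma$. Since $\int\zeta=0$, we may sum \eqref{comp} over the components and integrate in $y$. The coarea formula concludes the proof. \qed

\medskip

We now discretize the loops. Let $M$ be the power of two in $[\ln^{1/4}L,2\ln^{1/4}L)$, and set
\begin{align*}
K:=\Big\lceil\frac{\ln L}{\ln M}\Big\rceil,\qquad\delta:=K^{-2},\qquad n_k:=\lceil P/L\rceil M^k\quad(0\le k\le K).
\end{align*}
For a $P$-loop $\gamma$, let $\gamma_k$ be its piecewise affine interpolation at the multiples of $1/n_k$. Let $\hat\gamma_k$ be obtained by rounding the vertices of $\gamma_k$ to the lattice $(\delta P/n_k)\Z^2$, according to a fixed nearest-point rule. Then
\begin{align}\label{round}
|\hat\gamma_k-\gamma_k|\le\frac{\delta P}{n_k},\qquad\Big|\frac d{dt}(\hat\gamma_k-\gamma_k)\Big|\le2\delta P,
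\end{align}
and all these curves have speed at most $4P$.

Let $\mathcal G_k(P)$ be the set of polygons $\hat\gamma_k$ that arise in this way. There are at most $L^C$ choices for the first vertex, and at most $C\delta^{-2}$ for each of the $4n_k$ edges. Since $\ln K\lesssim\ln M$,
\begin{align}\label{count}
\ln\#\mathcal G_k(P)\lesssim\ln L+n_k\ln M.
\end{align}

Define the normalized energies
\begin{align*}
E_k:=P^{-2}\int_0^1|\dot\gamma_k|^2\le1.
\end{align*}
The $\dot\gamma_k$ are the orthogonal projections of $\dot\gamma$ onto increasing spaces of step functions, so that $\int_0^1|\dot\gamma_k-\dot\gamma_{k-1}|^2=P^2(E_k-E_{k-1})$. Let $e_k$ be the smallest multiple of $\delta$ strictly larger than $E_k-E_{k-1}$. Then
\begin{align}\label{budget}
e_k\ge\delta\qquad\mbox{and}\qquad\sum_{k=1}^Ke_k\le1+K\delta\le2.
\end{align}
The following lemma is the main step of the paper.

\begin{lemma}\label{L:step}
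With probability at least $1-1/L$, for all $P$, all $P$-loops $\gamma$ and all $1\le k\le K$,
\begin{align*}
\frac{|X(\hat\gamma_k)-X(\hat\gamma_{k-1})|}P\le\big(\tfrac43\E A_M\big)^{3/4}\big(2e_k(E_{k-1}+8\delta)\big)^{1/4}+C\,\mathrm{err}_k,
\end{align*}
where
\begin{align*}
\mathrm{err}_k:=(e_kM\ln M)^{1/2}+e_k^{1/4}\ln^{1/2}M+(M^{1-k}\ln L)^{1/2}.
\end{align*}
\end{lemma}

{\sc Proof.} Fix $P$, $k$, a polygon $\Gamma\in\mathcal G_{k-1}(P)$ and a number $e\in\delta\Z\cap(0,2]$. Write $n:=n_{k-1}$. Let $\mathcal C\subset\mathcal G_k(P)$ be the set of polygons $\hat\gamma_k$ that come from $P$-loops with $\hat\gamma_{k-1}=\Gamma$ and $e_k=e$, and suppose it is nonempty. For each $\omega\in\mathcal C$ choose one such loop, and put
\begin{align*}
u_\omega:=\gamma_k-\gamma_{k-1},\qquad v_\omega:=\omega-\Gamma,\qquad g_\omega:=\dot\Gamma\wedge u_\omega.
\end{align*}
All these objects are deterministic.

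\medskip

\emph{Step 1: increments.} The function $u_\omega$ vanishes on $[1,4]$ and at the multiples of $1/n$, and $\|\dot u_\omega\|_{L^2}\le P\sqrt e$. By Poincar\'e's inequality, $\|u_\omega\|_{L^2}\le P\sqrt e/n$. From \eqref{round} and $\delta\le\min\{e,\sqrt e\}$ we obtain
\begin{align*}
|v_\omega-u_\omega|\le\frac{2Pe}n,\qquad\|v_\omega\|_{L^2}\lesssim\frac{P\sqrt e}n,\qquad\|\dot v_\omega\|_{L^2}\lesssim P\sqrt e.
\end{align*}
Insert $\dot\omega=\dot\Gamma+\dot v_\omega$ into \eqref{sweep} and use the Cauchy--Schwarz inequality. For $\omega,\omega'\in\mathcal C$ this gives
\begin{align}
\Sw(\omega,\omega')&\le\int_0^4|\dot\Gamma\wedge(v_\omega-v_{\omega'})|+\|v_\omega-v_{\omega'}\|_{L^2}\big(\|\dot v_\omega\|_{L^2}+\|\dot v_{\omega'}\|_{L^2}\big)\nonumber\\
&\le\int_0^1|g_\omega-g_{\omega'}|+C\frac{P^2e}n,\label{key}
\end{align}
and likewise
\begin{align}\label{diam}
\Sw(\omega,\Gamma)\lesssim\frac{P^2\sqrt e}n.
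\end{align}

\medskip

\emph{Step 2: comparison.} By \eqref{incr}, the integral in \eqref{key} is exactly the variance of $W(g_\omega)-W(g_{\omega'})$, with $W$ taken over $[0,1]$. Put
\begin{align*}
Z:=\max_{\omega\in\mathcal C}\big(X(\omega)-X(\Gamma)\big).
\end{align*}
By \eqref{sweep2} and \eqref{count}, the Sudakov--Fernique inequality in the form of Lemma \ref{L:gauss}\,(ii) yields
\begin{align}\label{SF}
\E Z\le\E\max_{\omega\in\mathcal C}W(g_\omega)+CP\Big(\frac en\Big)^{1/2}(\ln L+nM\ln M)^{1/2}.
\end{align}

\medskip

\emph{Step 3: the linear problem.} On $J_i:=[\frac{i-1}n,\frac in]$, $1\le i\le n$, the vector $\dot\Gamma$ is constant, of length $\beta_i$ say. Thus the restriction of $g_\omega$ to $J_i$ belongs to $H_M(J_i)$, and there $|\dot g_\omega|\le\beta_i|\dot u_\omega|$. For every $\tau>0$ we deduce
\begin{align*}
W(g_\omega)\le\frac\tau2P^2e+\sum_{i:\,\beta_i>0}\ \max_{h\in H_M(J_i)}\big(W-\tau\beta_i^{-2}D\big)(h).
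\end{align*}
The right-hand side does not depend on $\omega$. Let $V:=\int_0^1|\dot\Gamma|^2$. By \eqref{scaling} and Jensen's inequality, its expectation is
\begin{align*}
\frac\tau2P^2e+\tau^{-1/3}\,\E A_M\,\frac1n\sum_{i=1}^n\beta_i^{2/3}\le\frac\tau2P^2e+\tau^{-1/3}\,\E A_M\,V^{1/3}.
\end{align*}
Since $\inf_{\tau>0}(\tau x/2+\tau^{-1/3}y)=(4y/3)^{3/4}(2x)^{1/4}$ for $x,y\ge0$, we arrive at
\begin{align}\label{linear}
\E\max_{\omega\in\mathcal C}W(g_\omega)\le\big(\tfrac43\E A_M\big)^{3/4}(2eP^2V)^{1/4}.
\end{align}
For every $P$-loop with $\hat\gamma_{k-1}=\Gamma$, \eqref{round} gives
\begin{align*}
V\le P^2(E_{k-1}^{1/2}+2\delta)^2\le P^2(E_{k-1}+8\delta).
\end{align*}
So \eqref{linear} is at most $P$ times the main term of the statement.

\medskip

\emph{Step 4: union bound.} By \eqref{sweep2}, \eqref{diam} and Lemma \ref{L:gauss}\,(i), for any given $C_0$ we have
\begin{align}\label{conc}
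Z\le\E Z+CC_0^{1/2}P\Big(\frac{\sqrt e}n\Big)^{1/2}(\ln L+n\ln M)^{1/2}
\end{align}
outside an event of probability $\exp(-C_0(\ln L+n\ln M))$. There are at most $L^2K$ pairs $(P,k)$. For each of them there are at most $2K^2\#\mathcal G_{k-1}(P)$ pairs $(\Gamma,e)$. By \eqref{count}, a large universal $C_0$ makes the total failure probability at most $1/(2L)$.

As $e\le2$ and $n\ge M^{k-1}$, the last terms in \eqref{SF} and \eqref{conc} are $\lesssim P\,\mathrm{err}_k$. The absolute value is obtained by applying the same bound to $-\zeta$, which has the law of $\zeta$. \qed

\medskip

{\sc Proof of Proposition \ref{P:upper}.} By Lemma \ref{L:kmt} we may assume $\|\zeta\|_\infty\le1$. We split
\begin{align*}
X(\gamma)=X(\hat\gamma_0)+\sum_{k=1}^K\big(X(\hat\gamma_k)-X(\hat\gamma_{k-1})\big)+\big(X(\gamma)-X(\hat\gamma_K)\big).
\end{align*}

For the first term, \eqref{var} gives $\Var X(\hat\gamma_0)\lesssim\min\{P^2,L^2\}\lesssim P^2/n_0$. By \eqref{count} and a union bound, with probability at least $1-1/L$ we have $|X(\hat\gamma_0)|\lesssim P\ln^{1/2}L$ for all $P$ and all $P$-loops.

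For the last term, $n_K\ge P$ implies $|\gamma-\hat\gamma_K|\lesssim1$. Hence $|X(\gamma)-X(\hat\gamma_K)|\lesssim P$ by \eqref{sweep2}.

To the sum we apply Lemma \ref{L:step}. By \eqref{budget},
\begin{align*}
\sum_{k=1}^K2e_k(E_{k-1}+8\delta)\le\sum_{k=1}^K(E_k^2-E_{k-1}^2)+2K\delta+32\delta\le1+\frac CK.
\end{align*}
By H\"older's inequality and \eqref{a}, the main terms therefore add up to at most
\begin{align*}
\big(\tfrac43K\,\E A_M\big)^{3/4}(1+C/K)^{1/4}=(c_*+o(1))\ln^{3/4}L.
\end{align*}
Again by \eqref{budget} and H\"older's inequality,
\begin{align*}
\sum_{k=1}^K\mathrm{err}_k&\lesssim(KM\ln M)^{1/2}+K^{3/4}\ln^{1/2}M+\ln^{1/2}L\\
&\lesssim\ln^{5/8}L+\frac{\ln^{3/4}L}{\ln^{1/4}M}=o(\ln^{3/4}L).
\end{align*}
Thus $|X(\gamma)|\le(c_*+o(1))P\ln^{3/4}L$ for all $P$-loops, and Lemma \ref{L:loops} applies. \qed

\subsection{The lower bound: refining a polygon}\label{SS:lower}
From now on $s:=\ln L$ and $\zeta_s:=\eta_s*\zeta$.

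\begin{proposition}\label{P:lower}
Let $c<c_*$. With probability tending to one, there is a closed polygon $\gamma$ of positive length such that
\begin{align*}
\int\zeta_s\,w_\gamma\ge c\,\Len(\gamma)\ln^{3/4}L.
\end{align*}
\end{proposition}

We first trade the penalty $D$ for a constraint. Let
\begin{align*}
\mathcal H_r:=\{h\in H_M([0,1])\mid\|\dot h\|_{L^2}\le r\},\qquad S_r:=\max_{h\in\mathcal H_r}W(h),\qquad b_M:=\E S_1.
\end{align*}
Stretching the vertical axis shows that $\E S_r=\sqrt r\,b_M$. For $h\in\mathcal H_r$ we have $|h|\le r$, and so $\Var W(h)\le r$.

\begin{lemma}\label{L:constr}
Along powers of two, $\liminf_{M\uparrow\infty}b_M/\ln^{3/4}M\ge2^{1/4}c_*$.
\end{lemma}

{\sc Proof.} Sorting the functions $h$ by the size of $\|\dot h\|_{L^2}$, we get
\begin{align*}
\max_{h\in H_M([0,1])}(W-D)(h)\le\sup_{j\in\{1,2,\ldots\}}\big(S_j-\tfrac12(j-1)^2\big).
\end{align*}
By Lemma \ref{L:gauss}\,(i),
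\begin{align*}
\E(S_j-\sqrt j\,b_M-j)_+\le\int_j^\infty e^{-x^2/(2j)}dx\le e^{-j/2},
\end{align*}
and these bounds sum to less than $2$. Let $\varepsilon\in(0,1)$. Using \eqref{scaling} and $2r\le\varepsilon r^2/2+2/\varepsilon$, we find
\begin{align*}
\E A_M\le2+\sup_{r\ge0}\big(\sqrt r\,b_M+2r-\tfrac12r^2\big)\le2+\frac2\varepsilon+\frac32(1-\varepsilon)^{-1/3}\Big(\frac{b_M}2\Big)^{4/3}.
\end{align*}
Divide by $\ln M$, let $M\uparrow\infty$, and then let $\varepsilon\downarrow0$. The lower limit in question is at least $2(2a/3)^{3/4}=2^{1/4}c_*$. \qed

\medskip

For the lower bound we choose the scales differently. We \emph{fix} an integer $K\ge1$ and let $M$ be the largest power of two with $M^{K+2}\le L$. Then
\begin{align}\label{ML}
\ln M=(1+o(1))\frac{\ln L}{K+2},
\end{align}
and $l\le s\le M$ for large $L$. Call a pair of points $(p,q)$ \emph{admissible} if both lie within $L/4$ of the center of $Q$ and $M^2\le|p-q|\le L/M$.

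For $h\in\mathcal H_1$, consider the path with $M$ edges
\begin{align}\label{path}
[0,1]\ni x\mapsto p+x(q-p)+h(x)(q-p)^\perp.
\end{align}
Close it by the segment from $q$ to $p$, and let $\psi_{p,q,h}$ be the winding number of the resulting curve. It equals $\pm1$ between the path and the segment, and $0$ elsewhere. By the invariances of white noise, the process $h\mapsto\xi(\psi_{p,q,h})$ has the law of $h\mapsto|p-q|\,W(h)$.

\begin{lemma}\label{L:edge}
Fix $K$ and $r\in(0,1]$. With probability tending to one, every admissible pair satisfies
\begin{align*}
G(p,q):=\max_{h\in\mathcal H_r}\int\zeta_s\,\psi_{p,q,h}\ge(2^{1/4}c_*-o(1))\sqrt r\,|p-q|\ln^{3/4}M.
\end{align*}
\end{lemma}

{\sc Proof.} First let $p,q\in\Z^2$ be obtained by rounding an admissible pair. Write $d:=|p-q|$ and $\psi_h:=\psi_{p,q,h}$. By \eqref{var}, we have $\int\zeta_s\psi_h=\xi(T\psi_h)$, where $T\psi:=\Pi(\eta_s*\psi)$ is a contraction of $L^2$.

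Mollifying and then averaging over cells changes $\psi_h$ by at most $2$, and only within distance $s+2l$ of a closed curve of length $\lesssim d$. This region lies in $Q$ and has area $\lesssim sd$. The constant that $\Pi$ subtracts has $L^2(Q)$ norm $|\int\psi_h|/L\le d^2/L$. The process $Y(h):=\xi(\psi_h-T\psi_h)$ therefore satisfies
\begin{align*}
\Var Y(h)\lesssim sd+\frac{d^4}{L^2}\lesssim\frac{d^2}M,\qquad\Var\big(Y(h)-Y(h')\big)\le4d^2\|h-h'\|_\infty.
\end{align*}
The set $\mathcal H_r$ lies in the unit ball of $\|\cdot\|_\infty$ in a space of dimension less than $M$. In the metric of $Y$, it is thus covered by $(C/\varepsilon)^{2M}$ balls of radius $\varepsilon d$. Dudley's bound, Lemma \ref{L:gauss}\,(iii), gives
\begin{align*}
\E\max_{\mathcal H_r}Y\lesssim d\int_0^{C/\sqrt M}\big(M\ln(C/\varepsilon)\big)^{1/2}d\varepsilon\lesssim d\ln^{1/2}M.
\end{align*}
Since $\max_h\xi(\psi_h)\le G(p,q)+\max_hY(h)$, we obtain
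\begin{align*}
\E G(p,q)\ge d\,(\sqrt r\,b_M-C\ln^{1/2}M).
\end{align*}

The variables $\xi(T\psi_h)$ have variance at most $d^2$, and there are $O(L^4)$ integer pairs. By Lemma \ref{L:gauss}\,(i), with probability at least $1-1/L$ all of these pairs satisfy
\begin{align*}
G(p,q)\ge d\,(\sqrt r\,b_M-C\ln^{1/2}L).
\end{align*}

Finally, moving $p$ and $q$ by at most $1$ changes $\psi_h$ on a set of area $\lesssim d$, by \eqref{sweep}. On the event $\|\zeta\|_\infty\le1$, it therefore changes $G$ by $O(d)$. It changes $d$ by a factor $1+o(1)$. We conclude by Lemma \ref{L:constr}, because $\ln^{1/2}L=o(\ln^{3/4}M)$ by \eqref{ML}. \qed

\medskip

{\sc Proof of Proposition \ref{P:lower}.} Work on the event where Lemma \ref{L:edge} holds for each of
\begin{align*}
r_k:=(2k+1)^{-1/2},\qquad1\le k\le K.
\end{align*}
Let $\gamma_0$ be a segment of length $L/M$ with midpoint at the center of $Q$, traversed forth and back, so that $w_{\gamma_0}=0$. To obtain $\gamma_k$, replace each edge $(p,q)$ of $\gamma_{k-1}$ by the path \eqref{path}, with $h\in\mathcal H_{r_k}$ a maximizer in Lemma \ref{L:edge}. That lemma holds for all admissible pairs at once, so no independence between the steps is needed. Self-intersections are allowed.

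The new path stays within $|p-q|$ of the old edge. Its edges have lengths between $|p-q|/M$ and $(M^{-2}+M^{-1})^{1/2}|p-q|\le|p-q|/2$. Hence all the polygons stay within $3L/M$ of the center, and the edges of $\gamma_0,\ldots,\gamma_{K-1}$ have length at least $L/M^K\ge M^2$. All these edges are therefore admissible.

Let $\ell_k:=\Len(\gamma_k)$. By Jensen's inequality,
\begin{align*}
\frac{\ell_k}{\ell_{k-1}}\le(1+r_k^2)^{1/2}\le\Big(\frac{k+1}k\Big)^{1/4},\qquad\mbox{so that}\qquad\ell_{k-1}\ge\Big(\frac k{K+1}\Big)^{1/4}\ell_K.
\end{align*}
The difference $w_{\gamma_k}-w_{\gamma_{k-1}}$ is the sum of the functions $\psi_{p,q,h}$ over the edges of $\gamma_{k-1}$. Summing over the edges and over $k$, and using \eqref{ML}, we get
\begin{align*}
\int\zeta_s\,w_{\gamma_K}&\ge(2^{1/4}c_*-o(1))\ln^{3/4}M\sum_{k=1}^K\sqrt{r_k}\,\ell_{k-1}\\
&\ge(c_*-o(1))\,\ell_K\ln^{3/4}L\;\frac{\sum_{k=1}^K\big(\frac{2k}{2k+1}\big)^{1/4}}{(K+2)^{3/4}(K+1)^{1/4}}.
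\end{align*}
The last fraction tends to $1$ as $K\uparrow\infty$. It remains to choose $K$ large in terms of $c$. \qed

\subsection{Proof of Theorem \ref{T:main}}
By \eqref{coarse}, it suffices to study $R:=\Wass(\rho\lambda,\lambda)$. Couple $\rho$ and $\zeta$ as in Lemma \ref{L:kmt}. On the events of that lemma and of Proposition \ref{P:upper}, Lemma \ref{L:dual}\,(i) with $\sigma=1$ gives
\begin{align}\label{final}
R\le(1+o(1))\big(\|\zeta\|_*+C\ln^{1/3}L\big)\le(c_*+o(1))\ln^{3/4}L.
\end{align}
The exceptional event has probability $O(1/L)$, and always $R\le\sqrt2L$. Hence $\E R\le(c_*+o(1))\ln^{3/4}L$.

\medskip

Now let $0<c<c_*$, and suppose that the event of Proposition \ref{P:lower} also occurs. With its polygon $\gamma$, put $\phi:=\eta_s*w_\gamma$, so that $\int\zeta\phi=\int\zeta_sw_\gamma$. By \eqref{final} we have $R/s=o(1)$. Lemma \ref{L:dual}\,(ii) then yields
\begin{align*}
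(1+o(1))R\,\Len(\gamma)&\ge\int_Q(\rho-1)\phi\ge\int\zeta\phi-\|\rho-1-\zeta\|_*\Len(\gamma)\\
&\ge(c-o(1))\,\Len(\gamma)\ln^{3/4}L.
\end{align*}
This holds with probability tending to one, and $R\ge0$. Therefore $\E R\ge(c-o(1))\ln^{3/4}L$, and we let $c\uparrow c_*$. \qed

\subsection{Bipartite matching}
To prove Theorem \ref{T:bip}, let $(\rho,\zeta)$ and $(\sigma,\zeta')$ be independent copies of the coupling in Lemma \ref{L:kmt}. By \eqref{coarse}, it suffices to study $\Wass(\rho\lambda,\sigma\lambda)$. The field $\tilde\zeta:=(\zeta-\zeta')/\sqrt2$ has the law of $\zeta$, so Propositions \ref{P:upper} and \ref{P:lower} apply to it. With probability $1-O(1/L)$, both densities are uniformly $1+o(1)$ and
\begin{align*}
\|\rho-\sigma-\sqrt2\,\tilde\zeta\|_*\lesssim\ln^{1/3}L.
\end{align*}
Since Lemma \ref{L:dual} was stated for two densities, the preceding proof applies with $\rho-\sigma$ and $\sqrt2\,\tilde\zeta$ in place of $\rho-1$ and $\zeta$. \qed

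\section{Appendix}

We record the classical results used above.

\begin{theorem}[Strassen \cite{S}]\label{T:strassen}
Let $\nu,\nu'$ be finite measures of equal mass on $Q$. If $\nu(\Sigma)\le\nu'(\{\mathrm{dist}(\cdot,\Sigma)\le r\})$ for every closed $\Sigma\subset Q$, then $\Wass(\nu,\nu')\le r$.
\end{theorem}

\begin{theorem}[Koml\'os--Major--Tusn\'ady \cite{KMT}]\label{T:kmt}
For every $N\ge2$, one can construct independent uniform points $U_1,\ldots,U_N$ in $[0,1]$ and a Brownian bridge $B$ on one probability space so that, with probability at least $1-1/N$,
\begin{align*}
\sup_{0\le t\le1}\big|\#\{i\mid U_i\le t\}-Nt-\sqrt N\,B(t)\big|\le C\ln N.
\end{align*}
\end{theorem}

\begin{lemma}\label{L:gauss}
Let $Y$ and $Z$ be centered Gaussian processes on a set $I$ that is either finite, or a compact metric space on which they are continuous.
\begin{enumerate}
\item[(i)] If $\Var Z_i\le V$ for all $i$, then for $x\ge0$ and either sign,
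\begin{align*}
\mathbb P\big(\pm(\max Z-\E\max Z)\ge x\big)\le e^{-x^2/(2V)}.
\end{align*}
\item[(ii)] If $I$ is finite and $\Var(Z_i-Z_j)\le\Var(Y_i-Y_j)+2\varepsilon^2$ for all $i,j$, then
\begin{align*}
\E\max Z\le\E\max Y+\varepsilon\sqrt{2\ln\#I}.
\end{align*}
\item[(iii)] If $\mathcal N(\varepsilon)$ is the covering number of $I$ for the metric $\Var^{1/2}(Z_i-Z_j)$, then
\begin{align*}
\E\max Z\lesssim\int_0^\infty\ln^{1/2}\mathcal N(\varepsilon)\,d\varepsilon.
\end{align*}
\end{enumerate}
\end{lemma}

Items (i) and (iii) are the Gaussian concentration inequality and Dudley's entropy bound; see \cite[Chapters 5 and 13]{BLM}. For $\varepsilon=0$, item (ii) is the Sudakov--Fernique inequality. The general case follows by adding independent centered Gaussians of variance $\varepsilon^2$ to the $Y_i$, since their expected maximum is at most $\varepsilon\sqrt{2\ln\#I}$. A two-sided version is due to Chatterjee \cite{Ch}.

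\end{document}
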